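\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Permutations without macroscopic cycles via log-concavity]
{Random permutations without macroscopic cycles via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the theorems of Betz, Sch\"afer and
Zeindler on uniform permutations of $n$ points with no cycle longer than
$\alpha$. The saddle-point method is replaced by the log-concavity of the
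proportion of such permutations. For the numbers of cycles of length at most
$b$, a coupling gives Poisson approximation in total variation with the
explicit error $4b\log(2n)/\alpha$, for all $\alpha<n$. When $\alpha$ lies
between two powers of $n$, a single identity yields the remaining Poisson and
Gaussian limits, the limit shape, and the convergence to the Brownian bridge.
\end{abstract}

\maketitle

\section{Introduction}

The short cycles of a uniform random permutation behave like independent
Poisson variables. This goes back to Goncharov \cite{Go44} for bounded cycle
lengths, and Arratia and Tavar\'e \cite{AT92} proved it in total variation
for all lengths $o(n)$. The cumulative cycle numbers have Brownian
fluctuations \cite{DP85}. Almost all points, however, lie in a few cycles of
length comparable to $n$, so that forbidding such cycles means conditioning
on a very rare event.

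Manstavi\v{c}ius and Petuchovas \cite{MP16} determined the probability that
no cycle is longer than $\alpha$, and Betz and Sch\"afer \cite{BS17} proved a
central limit theorem for the number of cycles given this event. Betz,
Sch\"afer and Zeindler \cite{BSZ} then described the cycle structure on all
scales, assuming that
\begin{equation}\label{eq:alpha}
n^{a_1}\le\alpha(n)\le n^{a_2}\qquad\text{for some fixed }a_1,a_2\in(0,1).
\end{equation}
Their work was continued in \cite{Sc18,BMSZ}. All these papers rely on the
saddle-point method. For $\alpha\ge\sqrt{n\log n}$, Judkovich \cite{Ju19}
approached the short cycles by Stein's method, with the asymptotics of
\cite{MP16} as an input.

The results of \cite{BSZ} are, in brief, the following. Cycles of length
$o(\alpha/\log n)$ do not feel the constraint (Theorem~\ref{thm:tv}). The
number of cycles of a given length is asymptotically Poisson or Gaussian,
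depending on its mean (Theorems~\ref{thm:tilt} and~\ref{thm:clt}). Almost all
cycles have lengths in a window of order $\alpha/\log n$ below $\alpha$, where
the cumulative counts have a limit shape and fluctuate like a Brownian bridge
(Theorems~\ref{thm:shape} and~\ref{thm:bridge}). We reprove all five theorems.
The total variation bound comes out stronger: it is explicit, it loses the
term $\alpha/n$ present in \cite{BSZ}, and it does not need \eqref{eq:alpha}.

Our proofs never evaluate the proportion $q_n$ of permutations that satisfy
the constraint. Only the ratios $q_{n-r}/q_n$ matter, and these are pinned
down by the recurrence for $(q_k)$ once one knows that this sequence is
log-concave. No contour integral or local limit theorem is needed, and no
result of the papers on the constrained model is used. From the literature
we take only the method of moments, the continuity theorems for generating
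functions, and a textbook tightness criterion.

Several of the ideas have a history. The log-concavity is a special case of
theorems of Hansen \cite{Ha88} and of Bender and Canfield \cite{BC96}; we
include a proof of a few lines. Binomial moments of cycle counts are
classical, and Ford \cite{Fo22} uses them systematically in his elementary
treatment of uniform permutations. Deleting cycles one at a time is the
construction behind the Feller coupling \cite{Fe45,ABT92}. The use of moment
generating functions at nonnegative arguments only, justified by \cite{Ya11},
follows \cite{BSZ}. What is new here, to our knowledge, is the combination of
these tools, in particular the stopping rule in Section~\ref{sec:tv} and the
route through Propositions~\ref{prop:ratio} and~\ref{prop:gf}.

The paper is organized as follows. Section~\ref{sec:results} contains the
statements, numbered as in \cite{BSZ}. Section~\ref{sec:tools} develops the
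ratio estimates, and Section~\ref{sec:proofs} deduces the theorems from them.

\section{Main results}\label{sec:results}

\subsection{Notation and standing assumptions}

For positive integers $n$ and $\alpha$, the set $S_{n,\alpha}\subseteq S_n$
consists of the permutations whose cycles all have length at most $\alpha$.
The uniform law on it and the corresponding expectation are $\bbP_{n,\alpha}$
and $\bbE_{n,\alpha}$. The number of cycles of length $j$ is $C_j$, and
$H_k=\sum_{j\le k}1/j$. For real $v>0$, let $x_v$ be the positive root of
\begin{equation}\label{eq:x}
\sum_{j=1}^{\alpha}x_v^{\,j}=v .
\end{equation}
We abbreviate
\[
x=x_n,\qquad \mu_j=\frac{x^j}{j},\qquad u=\frac n\alpha .
\]
In all asymptotic statements $n\to\infty$ and $\alpha=\alpha(n)$ satisfies
\eqref{eq:alpha}; in particular $\log u$ is of the same order as $\log n$.

\subsection{Cycle counts}

The numbers $\mu_j$ approximate the expected cycle counts.

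\begin{prop}\label{prop:mean}
We have $\bbE_{n,\alpha}[C_m]\sim\mu_m$ uniformly in $1\le m\le\alpha$, and
\begin{equation}\label{eq:xasymp}
\alpha\log x=\log u+\log\log u+\caO\Big(\frac{\log\log n}{\log n}\Big).
\end{equation}
\end{prop}

For the short cycles, write $\bbP_{n,b,\alpha}$ for the law of
$(C_1,\dots,C_b)$ under $\bbP_{n,\alpha}$, and $\tilde\bbP_b$ for the law of
independent Poisson variables with means $1,\frac12,\dots,\frac1b$. The total
variation distance is $\|P-Q\|_\TV=\sup_A|P(A)-Q(A)|$.

\begin{thm}\label{thm:tv}
For all integers $n>\alpha\ge1$ and $b\ge1$,
\[
\|\bbP_{n,b,\alpha}-\tilde\bbP_b\|_\TV\le\frac{4b\log(2n)}{\alpha}.
\]
\end{thm}

This contains \cite[Theorem~2.2]{BSZ}, which gives the bound
$\caO(\alpha/n+b\log n/\alpha)$ under \eqref{eq:alpha} and
$b=o(\alpha/\log n)$.

In the next two theorems $d$ is fixed, and $m_1,\dots,m_d$ are distinct
elements of $\{1,\dots,\alpha\}$ which may depend on $n$. The \emph{tilted
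cycle numbers} form the random vector which takes the value $(l_1,\dots,l_d)$
with probability proportional to
\[
\mu_{m_1}^{-l_1}\cdots\mu_{m_d}^{-l_d}\;
\bbP_{n,\alpha}[C_{m_1}=l_1,\dots,C_{m_d}=l_d].
\]

\begin{thm}\label{thm:tilt}
If $\mu_{m_1},\dots,\mu_{m_d}$ stay bounded, then the tilted cycle numbers
converge in distribution to $d$ independent Poisson variables of mean $1$.
\end{thm}

\begin{thm}\label{thm:clt}
If $\mu_{m_i}\to\infty$ for every $i$, then
$\big((C_{m_i}-\mu_{m_i})/\sqrt{\mu_{m_i}}\,\big)_{i\le d}$ converges in
distribution to a standard Gaussian vector in $\bbR^d$.
\end{thm}

In \cite{BSZ}, Theorem~\ref{thm:clt} carries the extra hypothesis $a_1>1/7$.
That hypothesis was removed in \cite{BMSZ}, and it plays no role below.

\subsection{Cumulative cycle numbers}

Put $K_m=C_1+\dots+C_m$, $b_0=0$ and
\[
b_t=\max\Big\{\alpha+\Big\lfloor\frac{\alpha\log t}{\log u}\Big\rfloor,\,0\Big\},
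\qquad 0<t\le1 .
\]

\begin{thm}\label{thm:shape}
Under $\bbP_{n,\alpha}$, $\ \sup_{t\in[0,1]}|K_{b_t}/u-t|\to0$ in probability.
\end{thm}

\begin{thm}\label{thm:bridge}
Under $\bbP_{n,\alpha}$, the process
\[
L_t=\frac1{\sqrt u}\Big(K_{b_t}-\sum_{j=1}^{b_t}\mu_j\Big),\qquad t\in[0,1],
\]
converges in distribution to the standard Brownian bridge in the Skorohod
space $\mathcal D[0,1]$.
\end{thm}

In \cite{BSZ}, tightness is shown on intervals $[\delta,1]$, and the
neighbourhood of $0$ is left to \cite{Sc18}. Our argument treats the whole
interval at once.

\section{Binomial moments and log-concavity}\label{sec:tools}

For given $\alpha$, let $q_k=|S_{k,\alpha}|/k!$. Thus $q_k=1$ for
$0\le k\le\alpha$, and we set $q_k=0$ for $k<0$. The first two lemmas do not
use \eqref{eq:alpha}.

\begin{lem}\label{lem:moments}
For integers $k_1,\dots,k_\alpha\ge0$ with $r=\sum_j jk_j$,
\[
\bbE_{n,\alpha}\bigg[\prod_{j=1}^\alpha\binom{C_j}{k_j}\bigg]
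=\frac{q_{n-r}}{q_n}\prod_{j=1}^\alpha\frac1{j^{k_j}k_j!}.
\]
\end{lem}

\begin{proof}
Both sides vanish if $r>n$. Otherwise, count the elements of $S_{n,\alpha}$
with $k_j$ distinguished cycles of length $j$ for each $j$. The distinguished
cycles can be chosen in $n!/\big((n-r)!\prod_j j^{k_j}k_j!\big)$ ways, and the
other points can be permuted in $(n-r)!\,q_{n-r}$ ways. Divide by $n!\,q_n$.
\end{proof}

In particular $\bbE_{n,\alpha}[C_j]=q_{n-j}/(jq_n)$ for $j\le\alpha$. Since
$\sum_j jC_j$ is the number of points, we obtain the recurrence
\begin{equation}\label{eq:rec}
kq_k=q_{k-1}+\dots+q_{k-\alpha}\qquad(k\ge1).
\end{equation}
The case $\alpha=n$ shows that $C_j$ has mean $1/j$ on $S_n$ for $j\le n$. By
the method of moments it also gives Goncharov's theorem:
$\bbP_{n,b,n}\to\tilde\bbP_b$ as $n\to\infty$ with $b$ fixed. As the state
space is discrete, this convergence holds in total variation.

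\begin{lem}\label{lem:logconcave}
The ratios $\rho_k=q_{k-1}/q_k$, $k\ge1$, are nondecreasing, and
$x_k\le\rho_k\le x_{k+\alpha}$.
\end{lem}

\begin{proof}
We have $\rho_1=\dots=\rho_\alpha=1$. For $k\ge\alpha$, \eqref{eq:rec} gives
\[
(k+1)q_k=q_k+\dots+q_{k-\alpha},\qquad
(k+1)q_{k+1}=q_k+\dots+q_{k-\alpha+1}.
\]
Dividing one by the other,
\[
\rho_{k+1}=1+\frac{q_{k-\alpha}}{q_{k-\alpha+1}+\dots+q_k}
=1+\bigg(\sum_{i=1}^\alpha
\frac1{\rho_{k-\alpha+1}\cdots\rho_{k-\alpha+i}}\bigg)^{-1}.
\]
The right-hand side is a function of $(\rho_{k-\alpha+1},\dots,\rho_k)$ which
does not depend on $k$, exceeds $1$, and increases in each argument.
Monotonicity follows by induction. Combining it with \eqref{eq:rec},
\[
k=\sum_{j=1}^\alpha\frac{q_{k-j}}{q_k}\le\sum_{j=1}^\alpha\rho_k^{\,j}
\le\sum_{j=1}^\alpha\frac{q_{k+\alpha-j}}{q_{k+\alpha}}=k+\alpha .
\]
By \eqref{eq:x}, this says that $x_k\le\rho_k\le x_{k+\alpha}$.
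\end{proof}

Nothing more is needed for Theorem~\ref{thm:tv}. For the other results we
look more closely at
\[
p_r=x^{-r}\,\frac{q_{n-r}}{q_n},\qquad r=0,1,2,\dots
\]

\begin{prop}\label{prop:ratio}
For large $n$ we have $p_r\le2$ for all $r$. For each fixed $A>0$, uniformly
in $0\le r\le A\sqrt{n\alpha}$,
\[
p_r=\exp\Big(-\frac{r^2}{2n\alpha}+o(1)\Big).
\]
\end{prop}

\begin{proof}
Let $\ell(v)=\log x_v$. Differentiating \eqref{eq:x} gives
$1/\ell'(v)=\sum_{j\le\alpha}jx_v^{\,j}$. For $v>\alpha$ we have
$x_v^\alpha\ge v/\alpha>1$, and so
\[
0\le\alpha v-\frac1{\ell'(v)}
=\sum_{i=1}^{\alpha-1}\sum_{j=1}^{\alpha-i}x_v^{\,j}
\le\sum_{i\ge1}v\,x_v^{-i}=\frac v{x_v-1}\le\frac{\alpha v}{\log(v/\alpha)}.
\]
Hence $\ell'(v)\sim1/(n\alpha)$ uniformly in $|v-n|\le(A+1)\sqrt{n\alpha}$, a
range which contains $n+\alpha$.

For $r>n$ we have $p_r=0$. For $r\le n$ we have
$\log p_r=\sum_{i=0}^{r-1}(\log\rho_{n-i}-\ell(n))$, and
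Lemma~\ref{lem:logconcave} gives
\[
\ell(n-i)-\ell(n)\le\log\rho_{n-i}-\ell(n)\le\ell(n-i+\alpha)-\ell(n).
\]
The upper bound is $\caO(1/n)$ for $i<\alpha$ and nonpositive for
$i\ge\alpha$. Thus $\log p_r\le\caO(\alpha/n)$, which proves the first claim.
For $i\le A\sqrt{n\alpha}$, both bounds equal
$-(1+o(1))\,i/(n\alpha)+\caO(1/n)$. Summing over $i<r$ proves the second.
\end{proof}

Expanding $(1+w_j)^{C_j}$ by the binomial theorem and applying
Lemma~\ref{lem:moments}, we find for all real $w_1,\dots,w_\alpha$ that
\begin{equation}\label{eq:gf}
\bbE_{n,\alpha}\bigg[\prod_{j=1}^\alpha(1+w_j)^{C_j}\bigg]
=\sum_{k_1,\dots,k_\alpha\ge0}p_{k_1+2k_2+\dots+\alpha k_\alpha}
\prod_{j=1}^\alpha\frac{(w_j\mu_j)^{k_j}}{k_j!}.
\end{equation}
For nonnegative $w_j$ the right-hand side is a multiple of a Poisson average,
which Chebyshev's inequality suffices to evaluate.

\begin{prop}\label{prop:gf}
For $w=(w_1,\dots,w_\alpha)\in[0,\infty)^\alpha$, define $\Phi(w)$ by
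\[
\bbE_{n,\alpha}\bigg[\prod_{j=1}^\alpha(1+w_j)^{C_j}\bigg]
=\Phi(w)\exp\bigg(\sum_{j=1}^\alpha w_j\mu_j\bigg).
\]
For large $n$ we have $\Phi(w)\le2$ for all $w$. If $w$ depends on $n$ in such
a way that $(n\alpha)^{-1/2}\sum_jw_jx^j\to y<\infty$, then
$\Phi(w)\to\ee^{-y^2/2}$.
\end{prop}

\begin{proof}
Let $R=\sum_jjY_j$, where the $Y_j$ are independent Poisson variables with
means $w_j\mu_j$. By \eqref{eq:gf}, $\Phi(w)=\bbE[p_R]$, which is at most $2$.
Moreover $\bbE[R]=\sum_jw_jx^j$ and $\operatorname{Var}(R)\le\alpha\,\bbE[R]$.
Under the stated hypothesis the variance is $o(n\alpha)$, so
$R/\sqrt{n\alpha}\to y$ in probability. Proposition~\ref{prop:ratio} and
bounded convergence finish the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

To pass from Proposition~\ref{prop:gf} to Gaussian limits we use the
following special case of \cite{Ya11}.

\begin{lem}\label{lem:mgf}
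Let $W_n$ be random vectors in $\bbR^d$ and let $W$ be Gaussian, possibly
degenerate. If $\bbE[\ee^{s\cdot W_n}]\to\bbE[\ee^{s\cdot W}]$ for all
$s\in[0,\infty)^d$, then $W_n\to W$ in distribution.
\end{lem}

\begin{proof}
Reweight the laws of $W_n$ and $W$ by $\ee^{y_1+\dots+y_d}$ and normalize. The
new moment generating functions converge in a neighbourhood of the origin, so
the new laws converge weakly by the classical continuity theorem \cite{Cu42}
and the Cram\'er--Wold device. Testing against $g(y)\ee^{-y_1-\dots-y_d}$ gives
$\bbE[g(W_n)]\to\bbE[g(W)]$ for every continuous $g$ of compact support.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean}}

We have $\bbE_{n,\alpha}[C_m]=\mu_mp_m$, and $p_m\to1$ uniformly in
$m\le\alpha$ because $\alpha=o(\sqrt{n\alpha})$. Next let $\xi=\alpha\log x$.
From $x^\alpha\le n\le\alpha x^\alpha$ we get $\log u\le\xi\le\log n$. Summing
the geometric series \eqref{eq:x},
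\[
\ee^\xi=1+n\big(1-\ee^{-\xi/\alpha}\big)
=u\xi\,\big(1+\caO(1/u+\xi/\alpha)\big).
\]
Therefore $\xi=\log u+\log\xi+\caO(1/\log n)$. This first gives
$\xi=\log u+\caO(\log\log n)$, and then \eqref{eq:xasymp} on substituting back.
\qed

\subsection{Proof of Theorem \ref{thm:tv}}\label{sec:tv}

We delete cycles from a constrained and from an unconstrained permutation
until the two remainders have the same law. First moments then show that a
short cycle is rarely deleted. We may assume that
$\eta:=b\log(2n)/\alpha\le1$, so that $b\le\alpha$.

If a random permutation $\pi$ arises from $\sigma$ by deleting cycles, then
$C_j(\pi)\le C_j(\sigma)$ for all $j$. The total variation distance between
the laws of their counts $(C_1,\dots,C_b)$ is therefore at most
\begin{equation}\label{eq:delete}
\sum_{j=1}^b\big(\bbE[C_j(\sigma)]-\bbE[C_j(\pi)]\big).
\end{equation}
At each step we delete the cycle through the least remaining point. If we
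start from $\bbP_{n,\alpha}$ and $k$ points remain, then, given the deleted
cycles, the remainder is uniform on $S_{k,\alpha}$ up to relabelling. By
symmetry the next deleted cycle has length $j$ with probability
$\bbE_{k,\alpha}[jC_j]/k$. So the number of remaining points is a Markov
chain, which moves
\begin{equation}\label{eq:chain}
\text{from $k$ to $i$ with probability }\frac{q_i}{kq_k},
\qquad\max\{k-\alpha,0\}\le i<k .
\end{equation}
Without the constraint, it moves to a uniform element of $\{0,\dots,k-1\}$.

For $m\ge1$, let $Q_m$ be the law of $(C_1,\dots,C_b)$ for a uniform
permutation whose size is itself uniform on $\{0,\dots,m-1\}$. The mean of
$C_j$ under $Q_m$ is
\begin{equation}\label{eq:Qmean}
\frac1j\cdot\frac{(m-j)_+}{m}\ge\frac1j-\frac1m .
\end{equation}

\emph{The unconstrained permutation.} Start from a uniform element of
$S_{n'}$ with $n'\ge m$, and stop as soon as fewer than $m$ points remain.
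Their number is uniform on $\{0,\dots,m-1\}$, so the counts of the remainder
have law $Q_m$. By \eqref{eq:delete} and \eqref{eq:Qmean},
$\|\bbP_{n',b,n'}-Q_m\|_\TV\le b/m$. Letting $n'\to\infty$ gives
\begin{equation}\label{eq:Qpoisson}
\|\tilde\bbP_b-Q_m\|_\TV\le b/m .
\end{equation}

\emph{The constrained permutation.} Start from $\bbP_{n,\alpha}$, and let $M$
be the first state of the chain which is at most $\alpha$. The preceding state
$k$ satisfies $\alpha<k\le2\alpha$. Since $q_i=1$ for $0\le i\le\alpha$,
\eqref{eq:chain} shows that, given $k$, the variable $M$ is uniform on
$\{k-\alpha,\dots,\alpha\}$. Hence $M\ge1$ and
\[
\bbE\Big[\frac bM\Big]\le\frac{bH_\alpha}{\alpha}
\le\frac{b\log(2\alpha+1)}{\alpha}\le\eta .
\]
Given $M=m$, the remainder is uniform on $S_{m,\alpha}=S_m$. Now delete
\emph{one more} cycle. The counts of what is left have conditional law $Q_m$,
and thus law $Q=\sum_m\bbP[M=m]\,Q_m$. Averaging \eqref{eq:Qpoisson} over $M$
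gives $\|\tilde\bbP_b-Q\|_\TV\le\eta$, while \eqref{eq:delete} and
\eqref{eq:Qmean} give
\[
\|\bbP_{n,b,\alpha}-Q\|_\TV
\le\sum_{j=1}^b\frac1j\Big(\frac{q_{n-j}}{q_n}-1\Big)+\eta .
\]
By Lemma~\ref{lem:logconcave}, $\rho_n^\alpha\le x_{n+\alpha}^\alpha\le
n+\alpha\le2n$. As $\ee^y\le1+2y$ on $[0,1]$, for $j\le b$ we obtain
\[
\frac{q_{n-j}}{q_n}\le\rho_n^{\,j}\le(2n)^{j/\alpha}
\le1+\frac{2j\log(2n)}{\alpha}.
\]
The sum above is therefore at most $2\eta$, and
$\|\bbP_{n,b,\alpha}-\tilde\bbP_b\|_\TV\le4\eta$. \qed

\subsection{Proof of Theorem \ref{thm:tilt}}

Fix $z\in[0,1]^d$. In \eqref{eq:gf}, take $w_{m_i}=z_i/\mu_{m_i}-1$ and let the
other $w_j$ vanish. Then
\[
G(z):=\bbE_{n,\alpha}\bigg[\prod_{i=1}^d
\Big(\frac{z_i}{\mu_{m_i}}\Big)^{C_{m_i}}\bigg]
=\sum_{k_1,\dots,k_d\ge0}p_{m_1k_1+\dots+m_dk_d}
\prod_{i=1}^d\frac{(z_i-\mu_{m_i})^{k_i}}{k_i!}.
\]
By Proposition~\ref{prop:ratio}, the factors $p_{m_1k_1+\dots+m_dk_d}$ are at
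most $2$ and tend to $1$ for fixed $k_1,\dots,k_d$. The $\mu_{m_i}$ are
bounded, so dominated convergence gives
$G(z)=\exp\big(\sum_i(z_i-\mu_{m_i})\big)+o(1)$, with a main term bounded away
from $0$. The probability generating function of the tilted cycle numbers is
$G(z)/G(1,\dots,1)$, and it tends to $\exp\big(\sum_i(z_i-1)\big)$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Fix $s\in[0,\infty)^d$. Take $w_{m_i}=\exp(s_i/\sqrt{\mu_{m_i}})-1$ and let the
other $w_j$ vanish. By \eqref{eq:xasymp}, $x^\alpha\sim u\log u=o(n)$, so
\[
w_{m_i}x^{m_i}=\caO\big(\sqrt{m_ix^{m_i}}\big)
=\caO\big(\sqrt{\alpha x^\alpha}\big)=o\big(\sqrt{n\alpha}\big).
\]
Proposition~\ref{prop:gf} applies with $y=0$. Since
$w_{m_i}\mu_{m_i}=s_i\sqrt{\mu_{m_i}}+s_i^2/2+o(1)$, it yields
\[
\bbE_{n,\alpha}\bigg[\exp\bigg(\sum_{i=1}^d
s_i\frac{C_{m_i}-\mu_{m_i}}{\sqrt{\mu_{m_i}}}\bigg)\bigg]
\longrightarrow\exp\bigg(\frac12\sum_{i=1}^ds_i^2\bigg),
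\]
and Lemma~\ref{lem:mgf} concludes. \qed

\subsection{Proofs of Theorems \ref{thm:shape} and \ref{thm:bridge}}

We measure cycle lengths by the clock
\[
\tau_m=\frac1\Lambda\sum_{j=1}^m\mu_j,\qquad\text{where}\quad
\Lambda=\sum_{j=1}^\alpha\mu_j .
\]

\begin{lem}\label{lem:clock}
We have $\Lambda\sim u$ and $\sup_{t\in[0,1]}|\tau_{b_t}-t|\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:x}, $\Lambda\ge u$. Fix $\epsilon\in(0,1)$. The terms of $\Lambda$
with $j>(1-\epsilon)\alpha$ add up to at most $u/(1-\epsilon)$. The others add
up to at most $x^{(1-\epsilon)\alpha}H_\alpha$, which is $o(u)$ by
\eqref{eq:xasymp}. So $\Lambda\sim u$. For fixed $t\in(0,1]$ we have
$b_t\sim\alpha$, and $x^{b_t-\alpha}\to t$ by \eqref{eq:xasymp}. Hence
\[
1-\tau_{b_t}=\frac{1+o(1)}{n}\sum_{b_t<j\le\alpha}x^j
=(1+o(1))\,\frac{x^\alpha-x^{b_t}}{x^\alpha-1}\longrightarrow1-t .
\]
Also $\tau_{b_0}=0$. Monotonicity in $t$ makes the convergence uniform.
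\end{proof}

Give each cycle of length $j$ an independent mark, uniform on
$(\tau_{j-1},\tau_j]$. Let $N(t)$ be the number of marks in $[0,t]$, and set
$X(t)=(N(t)-\Lambda t)/\sqrt\Lambda$. Since $N(\tau_m)=K_m$,
\begin{equation}\label{eq:LX}
L_t=\sqrt{\Lambda/u}\;X(\tau_{b_t}).
\end{equation}
For a step function $f\ge0$ on $[0,1]$, let $w_j\ge0$ be the average of
$\ee^{f/\sqrt\Lambda}-1$ over $(\tau_{j-1},\tau_j]$, so that
$\sum_jw_j\mu_j=\Lambda\int_0^1(\ee^{f/\sqrt\Lambda}-1)\,\dd t$. Integrating out
the marks turns $\exp(\Lambda^{-1/2}\int f\,\dd N)$ into
$\prod_j(1+w_j)^{C_j}$. In the notation of Proposition~\ref{prop:gf}, therefore,
\begin{equation}\label{eq:laplace}
\bbE\bigg[\exp\int_0^1f\,\dd X\bigg]
=\Phi(w)\exp\bigg(\Lambda\int_0^1
\Big(\ee^{f/\sqrt\Lambda}-1-\frac f{\sqrt\Lambda}\Big)\dd t\bigg).
\end{equation}
This identity gives both halves of the convergence of $X$ to a standard
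Brownian bridge $B$.

\medskip
\emph{Finite-dimensional distributions.} Fix
$f=\sum_{i=1}^ds_i\mathbf 1_{(0,t_i]}$ with $s_i\ge0$ and $t_i\in[0,1]$. The
second factor in \eqref{eq:laplace} tends to $\exp(\frac12\int f^2)$. As for the
first, $\Lambda\sim u$ gives
$\alpha\sum_jw_j\mu_j=\sqrt{n\alpha}\,(\int f+o(1))$ and
\[
0\le\alpha\sum_jw_j\mu_j-\sum_jw_jx^j=\sum_j(\alpha-j)\mu_jw_j
\le(\alpha\Lambda-n)\max_jw_j=o\big(n/\sqrt u\big)=o\big(\sqrt{n\alpha}\big).
\]
So Proposition~\ref{prop:gf} applies with $y=\int f$, and
\[
\bbE\bigg[\exp\sum_is_iX(t_i)\bigg]\longrightarrow
\exp\bigg(\frac12\int f^2-\frac12\Big(\int f\Big)^2\bigg)
=\bbE\bigg[\exp\sum_is_iB(t_i)\bigg].
\]
By Lemma~\ref{lem:mgf}, the finite-dimensional distributions of $X$ converge
to those of $B$.

\medskip
\emph{Tightness.} Take $f=h^{-1/2}\mathbf 1_{(s,s+h]}$ in \eqref{eq:laplace},
where $0\le s\le1-h$ and $h\ge1/\Lambda$. Since $\Phi\le2$ and
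$\ee^y-1-y\le y^2$ on $[0,1]$, for large $n$ we get
\begin{equation}\label{eq:up}
\bbE\bigg[\exp\frac{X(s+h)-X(s)}{\sqrt h}\bigg]\le2\ee .
\end{equation}
This controls upward increments only. That is enough for dyadic chaining,
because we can chain to a point both from the left and from the right.

Call $(i2^{-l},(i+1)2^{-l}]\subseteq[0,1]$ an interval of level $l$, and let
$J=\lfloor\log_2\Lambda\rfloor$. For $l\le J$, let $D_l$ be the positive part
of the largest increment of $X$ over an interval of level $l$. By
\eqref{eq:up}, $\bbE[\exp(2^{l/2}D_l)]\le1+2\ee\cdot2^l\le\ee^{l+2}$, so
Jensen's inequality gives
\begin{equation}\label{eq:D}
\bbE[D_l]\le(l+2)\,2^{-l/2}.
\end{equation}
Fix $k$, take $n$ so large that $J\ge k$, and put
$\Delta_k=2\Lambda^{-1/2}+\sum_{l=k}^JD_l$. Let $(s,s']$ have level $k$, let
$t\in[s,s']$, and let $t_-\le t\le t_+$ be the nearest multiples of $2^{-J}$.
As $N$ is nondecreasing and $2^{-J}\le2/\Lambda$,
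\[
X(t_-)-2\Lambda^{-1/2}\le X(t)\le X(t_+)+2\Lambda^{-1/2}.
\]
Each of $(s,t_+]$ and $(t_-,s']$ is a disjoint union of intervals of distinct
levels between $k$ and $J$. Consequently
\[
X(s')-\Delta_k\le X(t)\le X(s)+\Delta_k .
\]
Let $\Gamma_k$ be the largest absolute increment of $X$ over an interval of
level $k$, and let $\omega(\delta)=\sup_{|t-t'|\le\delta}|X(t)-X(t')|$. The
oscillation of $X$ on $[s,s']$ is at most $2\Delta_k+\Gamma_k$, whence
$\omega(2^{-k})\le4\Delta_k+2\Gamma_k$. By \eqref{eq:D},
$\limsup_n\bbE[\Delta_k]\to0$ as $k\to\infty$. For fixed $k$, $\Gamma_k$
converges in distribution to the same functional of $B$, and the latter tends
to $0$ as $k\to\infty$ because $B$ is continuous. Thus
\begin{equation}\label{eq:modulus}
\lim_{\delta\to0}\limsup_{n\to\infty}\bbP[\omega(\delta)>\epsilon]=0
\qquad\text{for every }\epsilon>0 .
\end{equation}
A sequence of processes which start at $0$ and satisfy \eqref{eq:modulus} is
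tight in $\mathcal D[0,1]$, and all its limit points are continuous
\cite[Theorem~15.5]{Bi68}. Hence $X\to B$ in distribution.

\medskip
\emph{Conclusion.} By \eqref{eq:modulus} and Lemma~\ref{lem:clock},
$\sup_t|X(\tau_{b_t})-X(t)|\to0$ in probability. Since $\Lambda\sim u$,
Theorem~\ref{thm:bridge} now follows from \eqref{eq:LX}. In particular
$\sup_t|L_t|$ is bounded in probability. Theorem~\ref{thm:shape} then follows
from Lemma~\ref{lem:clock} and the identity
\[
\frac{K_{b_t}}{u}=\frac\Lambda u\,\tau_{b_t}+\frac{L_t}{\sqrt u}.
\]
This completes both proofs. \qed

\end{document}
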